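\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\RD}{{\rm RapDec}(R)}

\begin{document}

\title[Oscillatory integral operators with convex and straight phases]{A short proof of $L^p$ estimates for oscillatory integral operators with convex and straight phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Li and Wang proved $L^p$ estimates for H\"ormander type operators whose phase is convex and straight. We give a short proof of their theorem in every dimension $n\geq 3$, in a range of $p$ that contains theirs. The only results quoted are H\"ormander's $L^2$ estimate and the Bourgain--Demeter decoupling theorem for the paraboloid. An elementary count of incidences between points and lines replaces the polynomial method and the broad-narrow analysis.
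\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 3$, a smooth real phase $\phi$ on $B^n_1(0)\times B^{n-1}_1(0)$ and an amplitude $a\in C_c^\infty(B^n_1(0)\times B^{n-1}_1(0))$. The Carleson--Sj\"olin conditions are the following.
\begin{itemize}
\item[H1)] The matrix $\partial^2_{\xi x}\phi$ has rank $n-1$ everywhere.
\item[H2)] With $G(x,\xi)$ the unit vector in the direction of $\bigwedge_{j=1}^{n-1}\partial_{\xi_j}\partial_x\phi(x,\xi)$, the matrix
\begin{equation}\label{hess}
\partial^2_{\xi\xi}\langle\partial_x\phi(x,\xi),G(x,\xi_0)\rangle|_{\xi=\xi_0}
\end{equation}
is invertible whenever $(x,\xi_0)\in{\rm supp}\,a$.
\end{itemize}
Put $\phi^\lambda(x,\xi):=\lambda\phi(x/\lambda,\xi)$ and $a^\lambda(x,\xi):=a(x/\lambda,\xi)$ for $\lambda\geq1$. Under H1) and H2), one calls
\[
T^\lambda f(x):=\int e^{2\pi i\phi^\lambda(x,\xi)}a^\lambda(x,\xi)f(\xi)\,d\xi
\]
a H\"ormander type operator. The problem, which goes back to \cite{Hor}, is to find the exponents $p$ for which
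\begin{equation}\label{main}
\|T^\lambda f\|_{L^p(\R^n)}\lesssim_{\eps,\phi,a}\lambda^\eps\|f\|_{L^p(B_1^{n-1}(0))}\qquad\text{for all }\eps>0,\ \lambda\geq1.
\end{equation}
The optimal range for general phases was determined by Stein \cite{Stein}, Bourgain \cite{B2} and Bourgain--Guth \cite{BG}. Guth--Hickman--Iliopoulou \cite{GHI} determined it under the \emph{convex condition}
\begin{itemize}
\item[H3)] The matrix \eqref{hess} is positive definite on ${\rm supp}\,a$.
\end{itemize}
Both ranges are smaller than $p>\frac{2n}{n-1}$, because curved wave packets can concentrate near a submanifold. Gao, Li and Wang introduced the \emph{straight condition}
\begin{itemize}
\item[H4)] The vector $G(x,\xi)=G(\xi)$ does not depend on $x$,
\end{itemize}
under which they reached the exponent that Hickman--Zahl \cite{HZ} had obtained for the restriction problem,
\begin{equation}\label{pn}
p_n:=\min_{2\leq k\leq n-1}\max\Big\{2\frac{2n-k+2}{2n-k},\ 2+\frac{6}{2(n-1)+(k-1)\prod_{i=k}^{n-1}\frac{2i}{2i+1}}\Big\}.
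\end{equation}

\begin{theorem}[\cite{GLW}]\label{theoGLW}
Under {\rm H1)--H4)}, the estimate \eqref{main} holds for $p>p_n$.
\end{theorem}

Their proof rests on a $k$-broad estimate, which requires polynomial partitioning, transverse equidistribution and the nested polynomial Wolff axioms. Decoupling and parabolic rescaling then turn it into a linear estimate. Guo--Wang--Zhang \cite{GWZ} extended this method to a larger class of phases, and improved the exponent for large $n$ by adding a broom argument.

Wang--Wu \cite{WW} found another route for the extension operator, through refined decoupling and two-ends incidence estimates. It was carried over to H\"ormander type operators in \cite{GWX,BHR}. Along this route, the planar Furstenberg set theorem gives $p>22/7$ for $n=3$, the hairbrush estimate of \cite{GWX} gives $p>2+\frac{8}{3n-2}$, and an inequality taken from Katz--Tao \cite{KT} gives $p>\frac{154n+6}{77n-95}$. These ranges fall short of $p_n$ in some dimensions, for instance $n=9,11,13$. For the paraboloid, X.~Wang \cite{XW} went beyond $p_n$ in these dimensions, at the price of bringing back the broad-narrow analysis and, through Zahl's multilinear Kakeya theorem, the polynomial method. The recent manuscript \cite{OAI} on local smoothing for the Euclidean wave equation gives the full range for the paraboloid. We have not seen it extended to all phases satisfying H1)--H4), and we do not use it.

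In this paper we show that an elementary incidence estimate, proved here from scratch, is enough in every dimension. Set
\[
s:=\begin{cases}4/3,&n=3,\\ n/2,&4\leq n\leq7,\\ (4n-3)/7,&n\geq8,\end{cases}
\qquad p_n^*:=2+\frac{4}{n-1+s}.
\]
In the three cases $p_n^*$ equals $\frac{16}{5}$, $2+\frac8{3n-2}$ and $2+\frac{28}{11n-10}$ respectively.

\begin{theorem}\label{theo}
Under {\rm H1)--H4)}, the estimate \eqref{main} holds for $p\geq p_n^*$. Moreover $p_n^*\leq p_n$ for every $n\geq3$, so Theorem \ref{theoGLW} follows.
\end{theorem}

The proof quotes only H\"ormander's $L^2$ estimate and decoupling for the paraboloid \cite{BD}, both of which are also used in \cite{GLW}. It needs no algebraic varieties, broad norms or Furstenberg set estimates. The operator stays fixed during the induction on scales, so there is no need for a class of phases that is stable under rescaling.

The scheme of Section \ref{fp} is that of Wang--Wu, who also noted that the bush and the hairbrush lead to $16/5$ when $n=3$. The refined decoupling inequality of Section \ref{dec} is due to Guth--Iosevich--Ou--Wang \cite{GIOW} and independently Du--Zhang, and to Iosevich--Liu--Xi \cite{ILX} for variable coefficients. We include a short proof that uses weights in place of pigeonholing; see \cite{CLPY} for a related weighted formulation. Section \ref{inc} uses Bourgain's bush \cite{B1}, Wolff's hairbrush \cite{Wolff}, C\'ordoba's $L^2$ argument \cite{Cor}, and the sums-differences configuration of Katz--Tao \cite{KT}, who also used it without slices in their bound for the Hausdorff dimension. The main new point is Lemma \ref{pivot}. There we build the Katz--Tao configuration on the points of a hairbrush and control its degenerate cases by the bush bound. The resulting estimate is strong enough for shadings of every density.

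In Section \ref{reduc} we compare the exponents and reduce Theorem \ref{theo} to a recursive inequality. Section \ref{wav} sets up the wave packets. Sections \ref{dec} and \ref{inc} contain the decoupling estimate and the incidence estimate, and Section \ref{fp} combines them.

\medskip
{\bf Notations.} We put $d:=n-1$ and $q:=2+\frac4d$, and write $x=(x',x_n)\in\R^d\times\R$. The cardinality of a finite set $X$ is $|X|$. We fix $0<\eps<1/100$ and $A:=\lceil16\cdot5^n/\eps\rceil$. The scale $R$ is a power of $4$, and
\[
L:=R^{1/2},\qquad K:=\text{the power of $4$ in }[R^\eps,4R^\eps).
\]
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $n,\phi,a,\eps$. We write $U\lessapprox V$ if $U\lesssim K^CV$ with $C$ depending \emph{only on $n$}, and $U\approx V$ if $U\lessapprox V\lessapprox U$. In particular $\log R\lessapprox1$. A quantity that is $O_m(R^{-m})$ for every $m$ is denoted by $\RD$.

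Let $\mathcal D_j$ be the grid of half-open cubes in $\R^d$ of side $\rho_j:=K^j/L$ with a vertex at $(-\frac12,\dots,-\frac12)$, and let $J$ be the least integer with $\rho_J\geq1$. Then $J\leq1/\eps$, the grids are nested, and $[-\frac12,\frac12)^d$ lies in one cube of $\mathcal D_J$.

\section{Reductions}\label{reduc}

\subsection{The exponents}

\begin{lemma}\label{exps}
We have $p_n^*\leq p_n$ for all $n\geq3$.
\end{lemma}

\begin{proof}
Let $\pi_k:=(k-1)\prod_{i=k}^{n-1}\frac{2i}{2i+1}$. The two entries in \eqref{pn} are $2+\frac4{d+s'}$ with $s'=n+1-k$ and $s'=\frac{d+2\pi_k}3$. So we must show that $k<n+1-s$ implies $\pi_k\leq\frac{3s-d}2$. Since $\pi_k$ increases with $k$, only the largest such $k$ matters. For $n\leq9$ the values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&9\\ \hline
k&2&2&3&3&4&4&5\\
\pi_k&\frac45&\frac{24}{35}&\frac{32}{21}&\frac{320}{231}&\frac{320}{143}&\frac{896}{429}&\frac{7168}{2431}\\
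\frac{3s-d}{2}&1&\frac32&\frac74&2&\frac94&\frac{19}7&\frac{43}{14}
\end{array}
\]
For $n\geq10$ we have $7k\leq3n+9$. Since $(\frac{2i}{2i+1})^2\leq\frac i{i+1}$,
\[
\pi_k^2\leq\frac{(k-1)^2k}{n}\leq\frac{(3n+2)^2(3n+9)}{343n}\leq\Big(\frac{5n-2}{14}\Big)^2=\Big(\frac{3s-d}2\Big)^2.
\]
The third inequality is equivalent to $608n^2+452n+144\leq67n^3$, which holds for $n\geq10$.
\end{proof}

\subsection{The phase}
By a partition of unity, we may work in a small neighborhood of one point of ${\rm supp}\,a$. Translate and rotate in $x$ so that $x=0$ and $G=(0,\dots,0,1)$ at that point. Differentiating $\langle\partial_{\xi_i}\partial_x\phi,G\rangle=0$ in $\xi_j$ shows that the matrix \eqref{hess} has entries $-\langle\partial_{\xi_i}\partial_x\phi,\partial_{\xi_j}G\rangle$. Hence $\xi\mapsto G(\xi)$ is a local diffeomorphism into $S^{n-1}$, and we may take $(G_1,\dots,G_d)/G_n$ as the new variable $\xi$. This changes \eqref{hess} by a congruence, since it is a Hessian at a critical point.

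Now $G(\xi)$ is parallel to $(\xi,1)$. So for some $0<c<\frac12$ and all $|x|,|\xi|\leq c$,
\begin{equation}\label{normal}
(\partial_{x_n}+\xi\cdot\partial_{x'})\partial_\xi\phi=0,
\end{equation}
and the eigenvalues of $H(x,\xi):=(\partial_{x_n}+\xi\cdot\partial_{x'})\partial^2_{\xi\xi}\phi$ are positive and $\sim1$. By H1) and \eqref{normal}, $\partial^2_{x'\xi}\phi$ is invertible. After shrinking $c$, the maps $x\mapsto(\partial_\xi\phi(x,\xi),x_n)$ are therefore bi-Lipschitz diffeomorphisms on $B^n_c(0)$, with uniform bounds. By \eqref{normal}, $\partial_\xi\phi(\cdot,\xi)$ is constant along lines of direction $(\xi,1)$. Sliding $y$ along such a line to the height of $x$, we get
\begin{equation}\label{straight}
|x'-y'-(x_n-y_n)\xi|\lesssim|\partial_\xi\phi^\lambda(x,\xi)-\partial_\xi\phi^\lambda(y,\xi)|,\qquad|x|,|y|\leq c\lambda/10.
\end{equation}

We may assume that $a$ is supported in $|x|,|\xi|\leq c/(1000n)$ and that $\lambda$ is large. Then $T^\lambda f$ is supported in a cube $Q_0$ whose side is a power of $4$ and for which $3Q_0\subset B^n_{c\lambda/10}(0)$. Since $\partial^2_{x'\xi}\phi$ is invertible, H\"ormander's $L^2$ estimate \cite{Hor} gives
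\begin{equation}\label{L2}
\|T^\lambda f(\cdot,x_n)\|_{L^2(\R^d)}\lesssim\|f\|_2\qquad\text{uniformly in $x_n$ and $\lambda$}.
\end{equation}

\subsection{The recursive inequality}
From now on $p:=p_n^*$. As in \cite{Guth}, we use local $L^2$ averages of $f$:
\[
[f]_R^2:=\sup_{\zeta\in\R^d}R^{d/2}\int_{|\xi-\zeta|\leq R^{-1/2}}|f(\xi)|^2\,d\xi.
\]
Note that $[f]_{R'}\lesssim[f]_R\lesssim\|f\|_\infty$ for $R'\leq R$. Let $\mathcal C(R)$ be the least constant such that
\[
\int_Q|T^\lambda f|^p\leq\mathcal C(R)\|f\|_2^2\,[f]_R^{p-2}
\]
for all $f\in L^2(\R^d)$ and all axis-parallel cubes $Q\subset Q_0$ of side $R$. By Cauchy--Schwarz, $\mathcal C(R)\lesssim R^n$.

\begin{proposition}\label{rec}
There is $C=C(n)\geq1$ such that, for all sufficiently large $R$,
\[
\mathcal C(R)\lesssim(\log R)\,\mathcal C(R/K)+K^C.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo}, assuming Proposition \ref{rec}]
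Since $K^{-C\eps}\log R\to0$, induction on $R$ gives $\mathcal C(R)\lesssim R^{C\eps}$. Taking $Q=Q_0$, we obtain
\[
\|T^\lambda g\|_p^p\lesssim\lambda^{C\eps}\|g\|_2^2\|g\|_\infty^{p-2}.
\]
Let $\|f\|_{L^p(B_1^d(0))}=1$. Split $f$ into the part where $|f|\leq1$, $O(\log\lambda)$ parts on which $|f|$ is constant up to a factor $2$, and the part where $|f|>\lambda^n$. Every part $g$ but the last has $\|g\|_2^2\|g\|_\infty^{p-2}\lesssim1$. The last has $\|g\|_1\leq\lambda^{-n}$, and hence $\|T^\lambda g\|_p\lesssim1$. As $\eps$ is arbitrary, \eqref{main} holds for $p=p_n^*$. Interpolation with the trivial $L^\infty$ bound gives all larger exponents, and Lemma \ref{exps} completes the proof.
\end{proof}

For the rest of the paper $R$ is large. We fix a cube $Q\subset Q_0$ with side $R$ and center $x_Q$, and a function $f$ supported in $B^d_{c/2}(0)$ with $[f]_R=1$. In particular $\|f\|_2\lesssim1$.

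\section{Wave packet decomposition}\label{wav}

Take a real smooth function $\psi$ supported in $[-1,1]^d$ with $\sum_{k\in\Z^d}\psi(\cdot-k)^2=1$. For $T=(\xi_T,v_T)\in L^{-1}\Z^d\times\frac L2\Z^d$ with $|\xi_T|\leq3c/4$, define
\[
\varphi_T(\xi):=(L/2)^{d/2}\psi(L(\xi-\xi_T))\,e^{-2\pi i(v_T\cdot\xi+\phi^\lambda(x_Q,\xi))},
\]
and put $f_T:=\langle f,\varphi_T\rangle\varphi_T$ and $\mu(T):=|\langle f,\varphi_T\rangle|^2$. For a set $\W$ of indices, let $f_\W:=\sum_{T\in\W}f_T$ and $\mu(\W):=\sum_{T\in\W}\mu(T)$.

Fourier series on the cubes $\xi_T+[-\frac1L,\frac1L]^d$ show that $f=\sum_Tf_T$ in $L^2$, and that $\mu\{T:\xi_T=\zeta\}=\|f\psi(L(\cdot-\zeta))\|_2^2$. These cubes have bounded overlap, so
\begin{equation}\label{orth}
\|f_\W\|_2^2\lesssim\mu(\W)\leq\|f\|_2^2,\qquad\mu\{T:\xi_T=\zeta\}\lesssim L^{-d},\qquad[f_\W]_R\lesssim1.
\end{equation}
Set
\[
\Psi(x,\xi):=\phi^\lambda(x,\xi)-\phi^\lambda(x_Q,\xi),\qquad r_T(x):=L^{-1}|\partial_\xi\Psi(x,\xi_T)-v_T|.
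\]
We also write $T$ for the \emph{tube} $\{x\in Q:r_T(x)\leq K\}$, and $\T$ for the finite set of indices whose tube is nonempty. If $T\in\T$, then $r_T\lesssim L$ on $3Q$, and by \eqref{straight} the tube lies within $O(KL)$ of a line of direction $(\xi_T,1)$.

\begin{lemma}\label{packets}
For all $x\in3Q$ and $m\geq0$,
\begin{equation}\label{decay}
|T^\lambda f_T(x)|\lesssim_m\mu(T)^{1/2}L^{-d/2}(1+r_T(x))^{-m}.
\end{equation}
Consequently, for $x\in Q$,
\begin{equation}\label{tail}
\sum_{T:\,x\notin T}|T^\lambda f_T(x)|\leq\RD\|f\|_2,
\end{equation}
and for every $\W\subset\T$ and every cube $\Delta\subset Q$ of side $L$,
\begin{equation}\label{localL2}
\int_\Delta|T^\lambda f_\W|^2\lesssim L\,\mu\{T\in\W:T\cap\Delta\neq\emptyset\}+\RD\|f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\xi=\xi_T+\eta/L$ in $T^\lambda\varphi_T(x)$. All $\xi$-derivatives of $\Psi$ are $O(L^2)$ on $3Q$. So, up to a constant, the phase is $L^{-1}(\partial_\xi\Psi(x,\xi_T)-v_T)\cdot\eta$ plus a function whose $\eta$-derivatives are bounded. Integration by parts gives \eqref{decay}, and summation gives \eqref{tail}. For \eqref{localL2}, remove the tubes that miss $\Delta$ by \eqref{tail}, and apply \eqref{L2} and \eqref{orth} to the rest.
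\end{proof}

\section{Refined decoupling estimate}\label{dec}

We use \cite[Theorem 1.1]{BD} in the following form. It differs from the original by a linear change of variables and a splitting into $O(1)$ subfamilies.

\begin{theorem}[\cite{BD}]\label{BD}
Let $P(\eta):=(\eta,\frac12\langle H\eta,\eta\rangle)$, where $H$ is a symmetric $d\times d$ matrix with eigenvalues in $[C_0^{-1},C_0]$. Let $\{\eta_i\}\subset B^d_{C_0}(0)$ be $K^{-1}$-separated, and let $\widehat{F_i}$ be supported in the $K^{-2}$-neighborhood of $P(B^d_{C_0/K}(\eta_i))$. Then
\[
\Big\|\sum_iF_i\Big\|_{L^q(\R^n)}\lesssim_{C_0,\eps}K^\eps\Big(\sum_i\|F_i\|_{L^q(\R^n)}^2\Big)^{1/2}.
\]
\end{theorem}

\begin{proposition}\label{refined}
Let $\W\subset\T$, $E\subset Q$ and $\sigma\geq R^{-n}$. If $\mu\{T\in\W:x\in T\}\leq\sigma$ for all $x\in E$, then
\[
\int_E|T^\lambda f_\W|^q\lessapprox\sigma^{2/d}\mu(\W).
\]
\end{proposition}

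\begin{proof}
Let $\chi$ be a bump function adapted to $2Q$ that equals $1$ on $Q$, and let $m:=\lceil n/\eps\rceil$. For $\tau\in\mathcal D_j$, put $\W_\tau:=\{T\in\W:\xi_T\in\tau\}$ and
\[
u_\tau:=\chi\,T^\lambda f_{\W_\tau},\qquad w_\tau:=\sum_{T\in\W_\tau}\mu(T)(1+r_T)^{-m},\qquad I_j:=\sum_{\tau\in\mathcal D_j}\int|u_\tau|^qw_\tau^{-2/d}.
\]
Cubes with $\mu(\W_\tau)=0$ are omitted. For the single cube $\tau$ of level $J$, we have $w_\tau\leq\sigma+K^{-m}\mu(\W)\lesssim\sigma$ on $E$. Thus it suffices to show that $I_J\lessapprox\mu(\W)$.

A cube $\tau\in\mathcal D_0$ contains only one point of $L^{-1}\Z^d$, so \eqref{decay} and Cauchy--Schwarz give $|u_\tau|^2\lesssim L^{-d}w_\tau$. By \eqref{L2} and \eqref{orth},
\[
I_0\lesssim R^{-1}\sum_{\tau\in\mathcal D_0}\|u_\tau\|_2^2\lesssim\mu(\W).
\]
The functions $u_\tau$ and $w_\tau$ are the sums of $u_{\tau'}$ and $w_{\tau'}$ over the $K^d$ children $\tau'$ of $\tau$. Hence $I_j\leq K^{dq}I_{j-1}$ for all $j$. We claim that
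\begin{equation}\label{step}
I_j\lesssim K^{q\eps}I_{j-1}+\mu(\W),\qquad3\leq j\leq J-4.
\end{equation}
Since $J\leq1/\eps$, this claim and the trivial bound for the six other values of $j$ prove the proposition.

To prove \eqref{step}, fix $\tau\in\mathcal D_j$ with center $\zeta$ and side $\rho$, so that $K^3/L\leq\rho\leq K^{-3}$. We use the coordinates
\[
z=(\rho\,\partial_\xi\phi^\lambda(x,\zeta),\ \rho^2x_n),\qquad\xi=\zeta+\rho\eta,\quad|\eta|\lesssim1.
\]
The Jacobian of $x\mapsto z$ is $\sim\rho^{d+2}$, so we may integrate in $z$ for $\tau$ and for its children alike. Tile $z$-space by cubes $U$ of side $K^3$, and consider one that contains the image of a point $x_U\in2Q$.

\emph{The weights are essentially constant on $2U$.} On this cube, $x$ varies by $O(K^3\rho^{-2})=O(R/K^3)$, and $\partial_\xi\Psi(x,\zeta)$ varies by $O(K^3/\rho)=O(L)$. For $T\in\W_\tau$, the difference $\partial_\xi\Psi(x,\xi_T)-\partial_\xi\Psi(x,\zeta)$ has $x$-gradient $O(\rho)$, so it also varies by $O(L)$. Hence $r_T$ varies by $O(1)$, and $w_{\tau'}\sim w_{\tau'}(x_U)$ on $2U$ for every child $\tau'$.

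\emph{The phase is essentially linear on $2U$.} By Taylor's formula,
\[
\phi^\lambda(x,\xi)-\phi^\lambda(x,\zeta)=z'\cdot\eta+\rho^2\int_0^1(1-t)\langle\partial^2_{\xi\xi}\phi^\lambda(x,\zeta+t\rho\eta)\eta,\eta\rangle\,dt.
\]
The last term has the form $\rho^2\lambda F\big(\frac{z'}{\rho\lambda},\frac{z_n}{\rho^2\lambda},\eta\big)$, where $F$ has uniformly bounded derivatives. So its $z'$-gradient is $O(\rho)$. Since $\rho^2\lambda\geq\rho^2R\geq K^6$, its $z$-derivatives of order $k\geq2$ are $O(K^{-3k})$. By \eqref{normal} we have $\partial x/\partial z_n=\rho^{-2}(\zeta,1)$, so its $z_n$-derivative is $\frac12\langle H\eta,\eta\rangle+O(K^{-3})$ with $H:=H(x_U/\lambda,\zeta)$. The $z$-derivatives of $\chi a^\lambda$ of order $k$ are $O((\rho^2R)^{-k})$. Therefore, if $\chi_U$ is a bump function adapted to $2U$ that equals $1$ on $U$, then
\[
\chi_U(z)\,e^{-2\pi i\phi^\lambda(x,\zeta)}u_{\tau'}(x)=\int e^{2\pi iz\cdot P(\eta)}b_\eta(z)f_{\W_{\tau'}}(\xi)\,d\xi,
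\]
where $b_\eta$ is supported in $2U$ and $|\partial^\alpha_zb_\eta|\lesssim_\alpha K^{-3|\alpha|}$.

\emph{Decoupling.} Cutting $\widehat{b_\eta}$ off smoothly to $B^n_{K^{-2}}(0)$ changes $b_\eta$ by $\RD$ in $L^q$. After this change Theorem \ref{BD} applies, and we obtain
\[
\|u_\tau\|_{L^q(U)}^2\lesssim K^{2\eps}\sum_{\tau'}\beta_{\tau'}^2,\qquad\beta_{\tau'}:=\|u_{\tau'}\|_{L^q(2U)}+\RD\,\mu(\W_{\tau'})^{1/2}.
\]
Since $\frac q2=1+\frac2d$ and $w_\tau=\sum_{\tau'}w_{\tau'}$, H\"older's inequality gives
\[
w_\tau(x_U)^{-2/d}\Big(\sum_{\tau'}\beta_{\tau'}^2\Big)^{q/2}\leq\sum_{\tau'}w_{\tau'}(x_U)^{-2/d}\beta_{\tau'}^q.
\]
We have $w_{\tau'}(x_U)\gtrsim R^{-m}\mu(\W_{\tau'})$, so the error terms stay negligible, and
\[
\int_U|u_\tau|^qw_\tau^{-2/d}\lesssim K^{q\eps}\sum_{\tau'}\int_{2U}|u_{\tau'}|^qw_{\tau'}^{-2/d}+\RD\,\mu(\W_\tau).
\]
Summing over the $R^{O(1)}$ cubes $U$ and then over $\tau$ yields \eqref{step}.
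\end{proof}

\section{Incidence estimate}\label{inc}

Let $X$ be a nonempty subset of $\Z^n\cap[0,L]^n$. Let $\LL$ be a nonempty family of lines with directions $e_\ell=(\xi_\ell,1)$, where the $\xi_\ell$ are distinct points of $L^{-1}\Z^d\cap[-\frac12,\frac12)^d$. Suppose that each $\ell\in\LL$ carries a set $Y(\ell)\subset X$ of points within $O(K)$ of $\ell$. We say that $\ell$ \emph{passes through} $x$ if $x\in Y(\ell)$. Two points $x,y$ are \emph{far} if $|x_n-y_n|\geq L/K$.

\begin{proposition}\label{incidence}
Suppose that every $Y(\ell)$ has exactly $N\geq1$ points, and that at most $\eps N/16$ of them fail to be far from any given point. Then
\[
\frac{N|\LL|}{|X|}\lessapprox M_*:=L^d(LN)^{-s/2}.
\]
\end{proposition}

Put $\gamma:=N/L$. Then $\gamma\lessapprox1$ and $M_*=L^{d-s}\gamma^{-s/2}\gtrapprox1$. If $\ell$ and $\ell'$ both pass through $x$ and $y$, then
\begin{equation}\label{two}
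(1+|x_n-y_n|)\,|\xi_\ell-\xi_{\ell'}|\lesssim K.
\end{equation}
So $\lessapprox1$ lines pass through two far points, and two lines have $\lessapprox\min\{L,|\xi_\ell-\xi_{\ell'}|^{-1}\}$ points in common.

\subsection{Basic reductions}
Define
\[
M_j:=\Lambda A^j\min\{K^{jd/2},M_*\},\qquad0\leq j\leq J,
\]
where $\Lambda>0$ is chosen so that $2M_J=N|\LL|/|X|$. Since $A^J\lesssim1$, our task is to show that $\Lambda\lessapprox1$. This is clear if $M_0\leq1$, so we assume $M_0>1$. We pass to the smallest angular scale at which these thresholds are reached.

\begin{lemma}\label{regular}
There is $j\in\{1,\dots,J\}$ such that, with $\theta:=\rho_j\leq K$ and $M:=M_j$, the following statements hold after $X$, $\LL$ and the sets $Y(\ell)$ are replaced by suitable nonempty subsets. The numbers $N$, $\gamma$ and $\Lambda$ are not changed.
\begin{itemize}
\item[(a)] Each $Y(\ell)$ has $\gtrsim N$ points that are far from any two given points.
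\item[(b)] For $x\in X$ and $\xi\in\R^d$, there are $\gtrsim M$ lines through $x$ with $|\xi_\ell-\xi|\geq\theta/K$.
\item[(c)] For $x\in X$, $\xi\in\R^d$ and $r\geq1$, there are $\lessapprox\Lambda r^{d/2}$ lines through $x$ with $|\xi_\ell-\xi|\leq r/L$.
\item[(d)] $|\LL|\leq(\theta L)^d$ and $|X|\lesssim N|\LL|/M$.
\end{itemize}
\end{lemma}

\begin{proof}
There are $I:=N|\LL|$ pairs $(x,\ell)$ with $x\in Y(\ell)$. For such a pair, let $m_i(x,\ell)$ count the lines $\ell'$ through $x$ for which $\xi_{\ell'}$ and $\xi_\ell$ lie in the same cube of $\mathcal D_i$. We always have $m_0=1<M_0$, and at most $M_J|X|=I/2$ pairs have $m_J<M_J$. So for some $j\geq1$, at least $\eps I/2$ pairs satisfy
\begin{equation}\label{stop}
m_j(x,\ell)\geq M_j,\qquad m_i(x,\ell)<M_i\quad\text{for all }i<j.
\end{equation}
Regard each of these pairs as an edge from $\ell$ to $(x,\tau)$, where $\xi_\ell\in\tau\in\mathcal D_j$. This bipartite graph has at most $I/N$ vertices $\ell$ and at most $I/M$ vertices $(x,\tau)$. Repeatedly delete any vertex $\ell$ of degree less than $\eps N/4$ and any vertex $(x,\tau)$ of degree less than $\eps M/4$. Fewer than $\eps I/2$ edges are lost, so some edge survives. Fix its cube $\tau$, and keep only the surviving points, lines and pairs that belong to $\tau$.

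Now $\eps N/4\leq|Y(\ell)|\leq N$, and at least $\eps M/4$ lines pass through each point. This gives (a) and (d). By \eqref{stop}, for $i<j$ at most $3^dM_i$ lines through $x$ have $|\xi_\ell-\xi|\leq\rho_i$. Since $3^dM_{j-1}\leq3^dM/A\leq\eps M/8$, we get (b). If $r\leq K^{j-1}$, we get (c) by taking the least $i$ with $K^i\geq r$. If $r>K^{j-1}$, then the total number of lines through $x$ is at most $K^dM_{j-1}\lessapprox\Lambda r^{d/2}$.
\end{proof}

For the rest of this section we work with these subsets.

\subsection{Bushes and hairbrushes}
A \emph{hair} of $\ell\in\LL$ is a line $\ell'\in\LL$ with $Y(\ell)\cap Y(\ell')\neq\emptyset$ and $|\xi_\ell-\xi_{\ell'}|\geq\theta/K$. For each hair, fix a \emph{root} in $Y(\ell)\cap Y(\ell')$, and let $Z_\ell(\ell')$ be the set of points of $Y(\ell')$ that are far from the root. The \emph{hairbrush} $\mathcal H(\ell)\subset X$ is the union of the sets $Z_\ell(\ell')$.

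\begin{lemma}\label{brush}
We have $|\mathcal H(\ell)|\gtrapprox\theta MN^3/L$ for every $\ell\in\LL$. Moreover,
\begin{equation}\label{bb}
M\lessapprox(\theta L)^{d/2}\qquad\text{and}\qquad M\lessapprox L^{(d-1)/2}\gamma^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Each of the $\gtrsim N$ points of $Y(\ell)$ lies on $\gtrsim M$ hairs, and each hair passes through $\lessapprox1/\theta$ of these points. So the number $k$ of hairs is $\gtrapprox\theta MN$.

Let $\ell',\ell''$ be hairs with roots $o_1,o_2$, and suppose that $x\in Z_\ell(\ell')\cap Z_\ell(\ell'')$. Computing the horizontal displacement of $x$ from $\ell$ in two ways gives
\[
(x-o_1)_n(\xi_{\ell'}-\xi_\ell)=(x-o_2)_n(\xi_{\ell''}-\xi_\ell)+O(K).
\]
Hence $\xi_{\ell''}$ lies within $O(K^2/L)$ of the line joining $\xi_\ell$ and $\xi_{\ell'}$. For fixed $\ell'$ and dyadic $r\geq1$, there are thus $\lessapprox r$ such hairs $\ell''$ with $|\xi_{\ell''}-\xi_{\ell'}|\sim r/L$. Each has $\lessapprox L/r$ points in common with $\ell'$. It follows that $\sum_{\ell''}|Z_\ell(\ell')\cap Z_\ell(\ell'')|\lessapprox L$. By (a) and Cauchy--Schwarz, $(kN)^2\lessapprox|\mathcal H(\ell)|\,kL$, which is the first assertion.

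Next, fix $x\in X$. Counting the points far from $x$ on the lines through $x$, we find $|X|\gtrapprox MN$ by (a), (b) and \eqref{two}. Also $|X|\geq|\mathcal H(\ell)|\gtrapprox\theta MN^3/L$. Comparing these two bounds with $|X|\lesssim N(\theta L)^d/M$ from (d), and using $\theta\lessapprox1$ for the second, we get \eqref{bb}.
\end{proof}

\subsection{Pivots}
The next lemma is needed only for $n\geq8$. Take $x$ on a hair $\ell'$ of $\ell$, and draw the parallel to $\ell$ through $x$. A line joining a point of $\ell$ to a point of $\ell'$ crosses this parallel at a point that we call the pivot. It plays the role of the function $\nu$ in \cite[Section 3]{KT}. The pivot and $x$ together determine the direction of $\ell$, and hence $\ell$ itself.

\begin{lemma}\label{pivot}
We have $M^7\lessapprox\Lambda L^{3d-1}\gamma^{-d-7}$.
\end{lemma}

\begin{proof}
\emph{Step 1: definition of the pivot.} For each $\ell\in\LL$ and $x\in\mathcal H(\ell)$, fix one hair $\ell'$ with $x\in Z_\ell(\ell')$, and let $o$ be its root. By (a), there are $\gtrsim N^2$ pairs $(y,z)\in Y(\ell)\times Y(\ell')$ such that $y$ is far from $o$, and $z$ is far from $o$ and from $x$. Write $t_x:=x_n-o_n$, define $t_y,t_z$ in the same way, and put
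\begin{equation}\label{defh}
h:=\lfloor t_y(1-t_x/t_z)\rfloor.
\end{equation}
The numbers $|t_x|,|t_y|,|t_z|,|t_z-t_x|$ lie in $[L/K,L]$, so $L/K^2\lesssim|h|\lesssim KL$. The \emph{pivot} is the point $\nu\in\Z^n$ obtained by rounding down each coordinate of $x+he_\ell$. Note that $h=\nu_n-x_n$. Up to errors $O(K)$, we have $y=o+t_ye_\ell$, $z=o+t_ze_{\ell'}$ and $x=o+t_xe_{\ell'}$. Hence
\begin{equation}\label{collinear}
\nu=\Big(1-\frac{t_x}{t_z}\Big)y+\frac{t_x}{t_z}\,z+O(K^2).
\end{equation}

For a triple $\omega=(\ell,x,\nu)$, let $S(\omega)$ be the set of the above pairs $(y,z)$ that have pivot $\nu$. Let $S_\nu:=\bigcup_{\ell,x}S(\ell,x,\nu)\subset X^2$. By \eqref{collinear}, a pair $(y,z)$ confines its pivot to the $O(K^2)$-neighborhood of a segment of length $O(KL)$. Therefore
\begin{equation}\label{p1}
\sum_\nu|S_\nu|\lessapprox L|X|^2.
\end{equation}

Let $\Omega_\nu$ be the set of triples $\omega$ with pivot $\nu$ and $|S(\omega)|\geq c_1N^2/(KL)$. Each $(\ell,x)$ has $O(KL)$ possible pivots. So, if the constant $c_1>0$ is small, these triples account for at least half of its pairs $(y,z)$. By Lemma \ref{brush},
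\begin{equation}\label{p2}
\sum_\nu\sum_{\omega\in\Omega_\nu}|S(\omega)|\gtrapprox|\LL|\,\theta MN^5/L.
\end{equation}
Since $\nu-x=he_\ell+O(1)$ with $|h|\gtrsim L/K^2$, the points $\nu$ and $x$ determine $\xi_\ell$ up to $O(K^2/L)$. The directions are $L^{-1}$-separated, so
\begin{equation}\label{p3}
|\Omega_\nu|\lessapprox|X|.
\end{equation}

\emph{Step 2: most pairs of elements of $S(\omega)$ are separated.} Let $\omega\in\Omega_\nu$ and $(y,z),(\tilde y,\tilde z)\in S(\omega)$. By \eqref{defh}, $h/t_y+t_x/t_z=1+O(K/L)$. The same holds for $(\tilde y,\tilde z)$, with the same $h$ and $t_x$. Subtracting,
\[
\frac{h}{t_yt_{\tilde y}}(\tilde y_n-y_n)+\frac{t_x}{t_zt_{\tilde z}}(\tilde z_n-z_n)=O(K/L).
\]
Both coefficients have absolute value $\approx1/L$, so $1+|\tilde y_n-y_n|\approx1+|\tilde z_n-z_n|$. The lines $\ell$ and $\ell'$ are fixed by $\omega$. Thus, given $(y,z)$ and $r>0$, there are $\lessapprox r$ elements $(\tilde y,\tilde z)\in S(\omega)$ with $1+|\tilde y_n-y_n|\leq r$. Since $|S(\omega)|\gtrapprox\gamma^2L$, at least half of the elements of $S(\omega)\times S(\omega)$ satisfy
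\begin{equation}\label{sep}
1+|\tilde y_n-y_n|\gtrapprox\gamma^2L,\qquad1+|\tilde z_n-z_n|\gtrapprox\gamma^2L.
\end{equation}

\emph{Step 3: a separated pair almost determines $\omega$.} Fix $\nu$ and two elements $(y,z),(\tilde y,\tilde z)$ of $S_\nu$ that satisfy \eqref{sep}. We count the triples $\omega=(\ell,x,\nu)$ for which $S(\omega)$ contains both. The line $\ell$ passes through $y$ and $\tilde y$. By \eqref{two} and \eqref{sep}, $\xi_\ell$ lies in a fixed ball of radius $\lessapprox\gamma^{-2}/L$. By (c), there are $\lessapprox\Lambda\gamma^{-d}$ choices of $\ell$.

Fix $\ell$, and let $x_1,x_2$ be two choices of $x$, with hairs $\ell_1,\ell_2$. Put $t:=(x_1-x_2)_n$. Both hairs pass through $z$ and $\tilde z$, so $|\xi_{\ell_1}-\xi_{\ell_2}|\lessapprox\gamma^{-2}/L$. As $x_i=z+(x_i-z)_ne_{\ell_i}+O(K)$, it follows that
\[
|x_1-x_2-te_{\ell_1}|\lessapprox\gamma^{-2}.
\]
On the other hand $x_1-x_2=te_\ell+O(1)$, because the pivots agree. Since $|e_\ell-e_{\ell_1}|\geq\theta/K$, we get $|t|\lessapprox\gamma^{-2}\theta^{-1}$. So there are $\lessapprox\gamma^{-2}\theta^{-1}$ choices of $x$. Together with Step 2, this shows that
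\begin{equation}\label{p4}
\sum_{\omega\in\Omega_\nu}|S(\omega)|^2\lessapprox\Lambda\gamma^{-d-2}\theta^{-1}|S_\nu|^2.
\end{equation}

\emph{Step 4: conclusion.} Apply Cauchy--Schwarz to the inner sum in \eqref{p2}, and use \eqref{p3}, \eqref{p4} and \eqref{p1}:
\[
|\LL|\,\theta MN^5/L\lessapprox\big(\Lambda\gamma^{-d-2}\theta^{-1}|X|\big)^{1/2}L|X|^2.
\]
Squaring and inserting (d), we obtain
\[
M^7\lessapprox\Lambda\gamma^{-d-2}\theta^{-3}L^4N^{-5}|\LL|^3\leq\Lambda\,\theta^{3d-3}L^{3d-1}\gamma^{-d-7}.
\]
Since $\theta\lessapprox1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{incidence}]
Recall that $M\geq\Lambda\min\{(\theta L)^{d/2},M_*\}$, and that we want $\Lambda\lessapprox1$. If the minimum is $(\theta L)^{d/2}$, this follows from the first bound in \eqref{bb}. So assume that $M\geq\Lambda M_*=\Lambda L^{d-s}\gamma^{-s/2}$.

If $n=3$, the two bounds in \eqref{bb}, with weights $\frac13$ and $\frac23$, give $M\lessapprox L^{2/3}\gamma^{-2/3}=M_*$. If $4\leq n\leq7$, then $d-s=\frac{d-1}2$ and $\frac s2\geq1$, so the second bound in \eqref{bb} gives $M\lessapprox M_*$. If $n\geq8$, then $M_*^7=L^{3d-1}\gamma^{-(4d+1)/2}$ and $\frac{4d+1}2\geq d+7$, so Lemma \ref{pivot} gives $M^7\lessapprox\Lambda M_*^7$. In each case $\Lambda\lessapprox1$.
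\end{proof}

\section{Going from incidence to linear estimates}\label{fp}

It remains to prove Proposition \ref{rec}, which we do by the two-ends argument of \cite{WW}. With $Q$ and $f$ as fixed in Section \ref{reduc}, we must show that
\begin{equation}\label{goal}
\int_Q|T^\lambda f|^p\lesssim\big((\log R)\,\mathcal C(R/K)+K^C\big)\|f\|_2^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{rec}]
Divide $Q$ into $K^n$ \emph{blocks} $B$ of side $R/K$, and divide the blocks into \emph{cells} $\Delta$ of side $L$. The cells with $\int_\Delta|T^\lambda f|^p<\frac12L^{-n}\int_Q|T^\lambda f|^p$ carry at most half of the integral. Dyadic pigeonholing among the others gives a set $X$ of cells on which the integrals $\int_\Delta|T^\lambda f|^p$ agree up to a factor $2$, and such that
\begin{equation}\label{pigeon}
\int_Q|T^\lambda f|^p\lesssim\log R\sum_{\Delta\in X'}\int_\Delta|T^\lambda f|^p\qquad\text{whenever }X'\subset X,\ |X'|\geq|X|/2.
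\end{equation}

\emph{Sorting the tubes.} Let $k(T,B)$ be the number of cells of $X$ in $B$ that meet $T$. For each $T\in\T$, select $A$ blocks with the largest values of $k(T,B)$, and let $k(T)$ be the least of these $A$ values. For dyadic $N\geq1$, define
\begin{gather*}
\T^B:=\{T\in\T:B\text{ is selected for }T\},\\
\T_N:=\{T\in\T:N\leq k(T)<2N\},\qquad\T_{N,B}:=\T_N\setminus\T^B.
\end{gather*}
Only $O(\log R)$ values of $N$ occur, and they satisfy $N\lessapprox L$. If $T\notin\T^B$, then $k(T,B)\leq k(T)$. Hence, by \eqref{tail}, on the cells of $X$ in $B$ we have
\begin{equation}\label{split}
T^\lambda f=T^\lambda f_{\T^B}+\sum_NT^\lambda f_{\T_{N,B}}+\RD\|f\|_2.
\end{equation}

\emph{The selected blocks.} Each tube belongs to $A$ of the sets $\T^B$. By \eqref{orth} and the definition of $\mathcal C(R/K)$,
\begin{equation}\label{selected}
\sum_B\int_B|T^\lambda f_{\T^B}|^p\lesssim\mathcal C(R/K)\sum_B\mu(\T^B)\lesssim\mathcal C(R/K)\|f\|_2^2.
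\end{equation}

\emph{The other blocks.} Fix $N$ with $\T_N\neq\emptyset$, and choose one tube of $\T_N$ for each value of $\xi_T$ that occurs. After a translation and a dilation by $L^{-1}$, we identify the cells with points of $\Z^n\cap[0,L]^n$. By \eqref{straight}, each chosen tube then lies within $O(K)$ of a line $\ell$ of direction $(\xi_T,1)$. This is where the straight condition is essential. Let $\LL$ be the family of these lines. By \eqref{orth}, $\mu(\T_N)\lesssim L^{-d}|\LL|$.

Form $Y(\ell)$ by taking, from each of the $A$ selected blocks, $N$ cells of $X$ that meet the tube. The points of $Y(\ell)$ that are not far from a given point form a set of diameter at most $4L/K$. They therefore lie in at most $5^n$ blocks, and there are at most $5^nN\leq\eps AN/16$ of them. Proposition \ref{incidence}, with $AN$ in place of $N$, now gives
\begin{equation}\label{mass}
N\mu(\T_N)\lessapprox(LN)^{-s/2}|X|.
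\end{equation}

For a cell $\Delta\in X$ in the block $B$, let $\sigma_N(\Delta):=\mu\{T\in\T_{N,B}:T\cap\Delta\neq\emptyset\}$. Then
\begin{equation}\label{total}
\sum_{\Delta\in X}\sigma_N(\Delta)=\sum_B\sum_{T\in\T_{N,B}}k(T,B)\mu(T)\leq2K^nN\mu(\T_N).
\end{equation}
By \eqref{mass} and \eqref{total}, the average of $\sum_N(LN)^{s/2}\sigma_N(\Delta)$ over $\Delta\in X$ is $\lessapprox1$. So there is $X'\subset X$ with $|X'|\geq|X|/2$ such that
\[
\sigma_N(\Delta)\lessapprox(LN)^{-s/2}\qquad\text{for all $\Delta\in X'$ and all $N$}.
\]

Let $E_B$ be the union of the cells of $X'$ in $B$. Since $R^{-n}\lessapprox(LN)^{-s/2}$, Proposition \ref{refined} gives
\[
\int_{E_B}|T^\lambda f_{\T_{N,B}}|^q\lessapprox(LN)^{-s/d}\|f\|_2^2.
\]
On the other hand, \eqref{localL2} and \eqref{total} give
\[
\int_{E_B}|T^\lambda f_{\T_{N,B}}|^2\lessapprox LN\|f\|_2^2.
\]
We have $p=\frac{d}{d+s}\,q+\frac{s}{d+s}\,2$. So the powers of $LN$ cancel in H\"older's inequality, and
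\begin{equation}\label{others}
\int_{E_B}|T^\lambda f_{\T_{N,B}}|^p\lessapprox\|f\|_2^2.
\end{equation}
There are $\lessapprox1$ pairs $(N,B)$. Inserting \eqref{split} into \eqref{pigeon}, and using \eqref{selected}, \eqref{others} and $\|f\|_2\lesssim1$, we obtain \eqref{goal}. This proves Proposition \ref{rec}, and with it Theorem \ref{theo}.
\end{proof}

\end{document}
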